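# The power of the first fixed point without side conditions, up to the second fixed point

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Shelah proved that $2^{\aleph_\delta}<\aleph_{|\delta|^{+4}}$ whenever $\aleph_\delta>\delta$ is a strong limit cardinal, and asked for a bound at the first fixed point of the $\aleph$-function [11]. Gitik [4] showed that there is none. Like him, we work over a model $V$ of GCH. His hypothesis on $o(\alpha)$ is used in the following extender form.

**(H)** $\operatorname{cf}\kappa=\omega$, and for every $\tau<\kappa$, unboundedly many $\alpha<\kappa$ are critical points of embeddings $j:V\to M$ with $H(\alpha^{+\tau})\subseteq M$.

Let $\kappa^\sharp$ be the least fixed point above $\kappa$.

**Theorem.** Assume GCH and (H), and let $\kappa<\lambda<\kappa^\sharp$. In some forcing extension:

1. $\kappa$ is the first fixed point of the $\aleph$-function;
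2. GCH holds below $\kappa$;
3. all cardinals $\ge\kappa$ are preserved;
4. $2^\kappa\ge\lambda$.

**This falls short of Gitik's theorem, which allows every $\lambda>\kappa$.** I do not have a simpler proof for $\lambda\ge\kappa^\sharp$. The hypothesis and the four conclusions are otherwise his. The range covered includes $\lambda>\aleph_{\kappa^{+4}}$, so it suffices to show that Shelah's bound can fail at the first fixed point.

**Previous proofs.** Gitik obtained $2^\kappa=\kappa^{++}$ from short extenders in [1]; see also [7]. The larger gaps of [2, 3, 4] use a preparation whose conditions carry systems of elementary submodels of many sizes, with rules for their intersections. Later treatments [5, 6, 10] use related preparations or morass-like structures.

**What is new.** The statement is a special case of [4]. The contribution is the proof.

- The preparation repeats one gap-two step, whose conditions are linear chains. It has no intersection rules.
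- Each step may collapse cardinals, but we keep only its first-order diagram. Cardinal preservation and the singular stages then follow from Easton's lemma.
- The final Prikry forcing has no side conditions, names or equivalence relation. Its chain condition is a plain $\Delta$-system argument.

Identifying assignments of the same type, and indexing cardinals by earlier Prikry values, are Gitik's ideas [1, 4]. The final forcing has the Gitik–Magidor form [8], with collapses in the style of Magidor [9].

We write $q\le p$ when $q$ is stronger, and "$\chi$-closed" refers to sequences of length $<\chi$. We use two standard facts [12].

- **Easton's lemma.** If $\mathbb B$ is $\chi$-c.c. and $R$ is $\chi$-closed, then $R$ adds no ${<}\chi$-sequences of ordinals over the extension by $\mathbb B$.
- **Laver's term forcing.** If $\dot Q$ is forced by $\mathbb B$ to be $\chi$-closed, then the names for its elements, ordered by forced extension, form a $\chi$-closed poset $R$. Evaluation projects $\mathbb B\times R$ onto $\mathbb B*\dot Q$.

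## 1. Notation

Put $\delta_0=\kappa^{++}$ and $\delta_{k+1}=\kappa^{+\delta_k+1}$. These cardinals converge to $\kappa^\sharp$, so we may assume $\lambda=\delta_{m-1}$ for some $m\geq1$. Let $S$ be the set of regular cardinals in $[\kappa^{++},\lambda]$. All of them are successors, and $S\cap\delta_{k+1}$ has order type $\delta_k$.

### Levels

Let $\kappa_{-1}=\omega$. By (H), choose an increasing sequence $\langle\kappa_i:i<\omega\rangle$ cofinal in $\kappa$, and embeddings $j_i:V\to M_i$ with critical point $\kappa_i$ and $H(\Lambda_i^{++})\subseteq M_i$. Here
$$\sigma_i(\xi)=\kappa_i^{+\omega\cdot(1+\xi)+2}\quad(\xi\le\kappa_{i-1}),\qquad \Lambda_i=\sigma_i(\kappa_{i-1})^+.$$
Thus $\Lambda_i^+=\kappa_i^{+\gamma_i}$, where $\gamma_i=\omega\cdot\kappa_{i-1}+4$. For $z\in H(\Lambda_i^+)$ let
$$W_i(z)=\{X\subseteq V_{\kappa_i}:(\kappa_i,z)\in j_i(X)\}.$$
This $\kappa_i$-complete ultrafilter concentrates on pairs $(\rho,x)$ with $\rho>\kappa_{i-1}$ inaccessible and $x\in H(\rho^{+\gamma_i})$. We consider only such pairs. Let $\mathfrak A_i=(H(\Lambda_i^+),\in,W_i)$, with $W_i$ as a binary relation.

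*Block $n$* consists of the levels $mn\le i<mn+m$. For these $i$ put $\varepsilon_i=\varepsilon(n)=\kappa_{mn-1}$. A *filtration* of a set is a sequence $\langle d_i\rangle$ of its subsets with $|d_i|\le\varepsilon_i$. Tuples indexed by sets of ordinals are tacitly reindexed by their order types.

### Terms

A *setting* at level $i$ is a function $u:S\to\kappa_{i-1}$ with at most $\varepsilon_i$ nonzero values.

A *term* over a set $I$ of variables is a sequence of functions $\tau_i(a,u)\in\mathfrak A_i$, where $a:I\to\mathfrak A_i$ and $u$ is a setting. We require:

- $\tau_i$ depends on at most $\varepsilon_i$ coordinates of $a$ and $u$;
- as a function of these coordinates, it is $\Sigma_1$-definable over $(H(\Lambda_i^+),\in)$ from $\sigma_i$, $\Lambda_i$ and an element of $H(\kappa_i^{++})$.

The coordinates of $u$ that are used are the *parameters* of $\tau$. Terms are closed under substitution, tuples of length $\le\varepsilon_i$, and definition by $\Delta_0$ cases. The $\Sigma_1$ definition may depend arbitrarily on the values of the parameters, since a table of definitions lies in $H(\kappa_i^{++})$.

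Terms have codes of size $\kappa$, and we identify codes that define the same functions. All models in Sections 2–4 have the same $\kappa$-sequences of ordinals as $V$, hence the same terms and filtrations.

For $\chi\in S$ let
$$E_\chi=\{u: u(\chi')<u(\chi)\text{ for all }\chi'\in S\cap\chi\}.$$
We use three modes of truth.

- A statement holds *almost everywhere* (a.e.) if, for some finite $e\subseteq S$, it holds in $\mathfrak A_i$ for all large $i$ and all $u\in\bigcap_{\chi\in e}E_\chi$.
- Statements $\varphi_\alpha$ hold *uniformly* for $\alpha\in X$ if, for each filtration $d$ of $X$, the statement "$\varphi_\alpha$ for all $\alpha\in d_i$" holds a.e.
- A relation between terms holds *identically* if it holds for all $i,a,u$.

Write $x(\xi)=\emptyset$ unless $x$ is a function defined at $\xi$. Put $x[\theta]=\{x(\xi):\xi<\theta\}\cup\{\emptyset\}$.

## 2. One step

Work in a model of GCH. Let $\nu\in\{\kappa^+\}\cup S$. Put $\theta=\kappa_i^{++}$ if $\nu=\kappa^+$, and $\theta=\sigma_i(u(\nu))$ otherwise. Let $\theta'=\theta^{+\omega+2}$.

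We are given a set $\mathcal O$ of $\nu$ *objects*.

- If $\nu=\kappa^+$, then $\mathcal O=\prod_i\mathfrak A_i$.
- If $\nu\in S$, then $\mathcal O$ consists of the terms with parameters $\le\nu$ over a set $I_\nu\subseteq\nu$. These terms will have values in an outer model. Our model will know which formulas about terms over $I_\nu$ hold a.e.

An object $y$ *covers* a family $\langle x_\alpha\rangle$ if, uniformly in $\alpha$, there is $\xi<\theta$ with $x_\alpha=y(\xi)$. We assume:

**(W)** Suppose $x\in\mathcal O$ and, for each $k$, $\exists y\bigwedge_{l\le k}\varphi_l(x,y)$ holds a.e. Then some $y\in\mathcal O$ satisfies each $\varphi_k(x,y)$ a.e.

**(C)** If $\nu\in S$, every family of fewer than $\nu$ objects is covered.

For $\nu=\kappa^+$, (W) holds by choosing at level $i$ a witness for the largest possible $k\le i$. For $\nu\in S$, both assumptions are verified in Section 3.

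### Models

Write $x\equiv_kx'$ if the second player wins the $k$-round Ehrenfeucht–Fraïssé game between $(\mathfrak A_i,x)$ and $(\mathfrak A_i,x')$, with constants for all elements of $H(\theta)$. This relation is definable from $\theta$ and has at most $\theta^{+k+1}$ classes. For tuples of objects, $x\equiv x'$ means that for each $k$, $x\equiv_kx'$ a.e.

An object $b$ is a *model* if, for each $k$, the set $B=b[\theta']$ satisfies the following a.e.:

- $B$ is closed under sequences of length $\le\theta$;
- $x[\theta']\subseteq B$ for all $x\in B$;
- for all $x\in B$ and all $z$, some $z'\in B$ has $(x,z)\equiv_k(x,z')$.

**Lemma 2.1.** The following hold for objects.

(a) If $x\equiv x'$, then for every $z$ there is $z'$ with $(x,z)\equiv(x',z')$.

(b) If $b$ is a model and $x\in b[\theta']$ a.e., then for every $z$ there is $z'$ with $z'\in b[\theta']$ a.e. and $(x,z)\equiv(x,z')$.

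(c) For all $x,y$ there is a model $b$ with $b(0)=x$ identically and $y\in b[\theta']$ a.e.

*Proof.* Parts (a) and (b) are instances of (W). For (c), note that $(\theta')^\theta=\theta'$. So in each $\mathfrak A_i$ we can close $\{x,y\}$ under all the requirements within a set of size $\theta'$. Apply (W) to get an enumeration, and prefix $x$ to it. ∎

### The forcing

Write $x\lhd b$ if $x\in b[\theta']$ and $x[\theta']\subseteq b[\theta']$. This relation is transitive, and $\emptyset\lhd b$ always holds. The *truncation* of $x$ to $b$ equals $x$ where $x\lhd b$, and $\emptyset$ elsewhere.

A condition in $Q_\nu$ is a partial function $p:\nu^+\to\mathcal O$ of size $<\nu$ such that, for each $\beta\in\operatorname{dom}p$:

- **(Q1)** $p(\beta)$ is a model;
- **(Q2)** $p(\alpha)\lhd p(\beta)$ uniformly for $\alpha\in\operatorname{dom}p\cap\beta$.

Put $q\le p$ if $q\supseteq p$ and the following *insertion rule* holds. Whenever $\alpha\in\operatorname{dom}q\setminus\operatorname{dom}p$ and $\beta=\min(\operatorname{dom}p\setminus\alpha)$ exists, $q(\alpha)\lhd p(\beta)$ identically.

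For $\nu=\kappa^+$ we make two changes. A condition must take at most $\theta$ values at each level, so that it is covered. Also, $q\le_\ell p$ means that the requirements for extension hold at all levels $\ge\ell$, and $q\le p$ means $q\le_\ell p$ for some $\ell$.

By Lemma 2.1(c), applied to a cover of $p$, we can put a model with any prescribed value $b(0)$ arbitrarily high on top of $p$.

**Lemma 2.2.** For $\nu\in S$, $Q_\nu$ is $\nu$-closed.

For $\nu=\kappa^+$, a $\le_\ell$-decreasing sequence of length $\le\kappa$ has a $\le_\ell$-lower bound, provided that for each $i\ge\ell$ at most $\kappa_i$ steps introduce nonempty values at level $i$. Moreover, $Q_{\kappa^+}$ adds no $\kappa$-sequences.

*Proof.* Take the union. In the second case do this at levels $\ge\ell$ and use $\emptyset$ below.

Only (Q2) needs checking. Suppose $\beta$ belongs to the domain of a member $p$ of the sequence. Everything inserted later below $\beta$ is identically $\lhd p(\beta')$ for some $\beta'\le\beta$ in $\operatorname{dom}p$. A filtration of inserted points gives a filtration of these $\beta'$. Now use (Q2) for $p$ and transitivity.

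If $q\le p$ in $Q_{\kappa^+}$, we may alter any finite number of levels of $q$, copying $p$ on old points and putting $\emptyset$ on new ones. This gives an equivalent condition. Doing so at each move, a player can meet the hypothesis of the lemma with $\ell=0$. Thus $Q_{\kappa^+}$ is $(\kappa+1)$-strategically closed. ∎

A generic filter assigns objects to the variables in an unbounded set $I\subseteq\nu^+$. The variables of any term over $I$ lie in the domain of a single condition of the filter. So the term has a value, well defined up to finitely many levels. The *diagram* is
$$D=\{(\varphi,\tau):\tau\text{ is a term over }I\text{ and }\varphi(\tau)\text{ holds a.e.}\}.$$

**Lemma 2.3.** The complete subalgebra generated by the values $\|x\in\dot D\|$ is $\nu^+$-c.c.

*Proof.* For families $p,q$ of objects with the same domain, write $p\sim q$ if there are $y\equiv y'$ such that, uniformly in $\alpha$,
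$$\exists\xi<\theta\quad(p(\alpha),q(\alpha))=(y(\xi),y'(\xi)).$$

*Equivalent families have the same diagram.* Almost everywhere, the tuples read by a given term are $y\circ s$ and $y'\circ s$ for a single $s\in H(\theta)$. The definition of the term is also coded in $H(\theta)$. So a fixed formula about the term becomes a fixed formula about $y$ or $y'$, with constants from $H(\theta)$. In particular, $\sim$ preserves (Q1) and (Q2).

*If $p\sim q$ are conditions and $p_1\le p$, there is $q_1\le q$ with $p_1\sim q_1$.* Let $y_1$ cover $p_1$, and choose $y_1'$ with $(y,y_1)\equiv(y',y_1')$. Keep $q$ on its domain. At a new $\alpha$ put $q_1(\alpha)=y_1'(\xi)$, where $\xi<\theta$ is least with $y_1(\xi)=p_1(\alpha)$. Use $\emptyset$ if there is no such $\xi$.

Equalities $y(\xi)=y_1(\zeta)$ transfer to $y',y_1'$. Hence $y_1,y_1'$ witness $p_1\sim q_1$. The insertion rule therefore holds uniformly for $q_1$. Truncating the inserted values makes it hold identically, and on each filtration this changes nothing a.e.

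*Equivalent conditions lie below the same elements of the subalgebra.* Call $e$ invariant if $p\le e\Leftrightarrow q\le e$ whenever $p\sim q$. Invariant elements are closed under infima. By the preceding paragraphs they are closed under complements. Equivalent conditions cannot force opposite answers to $(\varphi,\tau)\in\dot D$: extend the positive one to contain the variables of $\tau$, and match the extension on the other side. Matching extensions once more shows that the generators are invariant.

*The chain condition.* Given $\nu^+$ nonzero elements of the subalgebra, choose a condition below each. By GCH and the $\Delta$-system lemma, there are two, $p$ and $p'$, that agree on a common initial segment $r$ of their domains and satisfy
$$\operatorname{dom}p\setminus r<\operatorname{dom}p'\setminus r.$$
We may assume both tails are nonempty. Let $b$ be the first value in the tail of $p'$, let $B=b[\theta']$, and let $y$ cover $p$.

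For $\xi<\theta$ put $x(\xi)=y(\xi)$ if $y(\xi)\in B$, and $x(\xi)=\emptyset$ otherwise. Then $x\in B$ a.e. Choose $y'\in B$ with $(x,y)\equiv(x,y')$. Almost everywhere, $y'(\xi)=y(\xi)$ whenever $y(\xi)\in B$. By (Q2) for $p'$, this applies uniformly to the values on $r$.

Let $q$ agree with $p$ on $r$. On the tail of $p$, transport the values from $y$ to $y'$ as above and truncate them to $b$. Since $y'\in B$, the truncation changes nothing a.e. Thus $p\sim q$, and $q\cup p'$ extends both $q$ and $p'$. So the two chosen elements of the subalgebra are compatible. ∎

### The base

Fix a $Q_{\kappa^+}$-generic $g$ over $V$, with variable set $I_{\kappa^{++}}$ and diagram $D_{\kappa^{++}}$. Terms over this set are *base terms*. By Lemmas 2.2 and 2.3 and a count of names, $V[D_{\kappa^{++}}]$ satisfies GCH and has the same cofinalities and $\kappa$-sequences as $V$.

Base terms with parameters in any given $S'\subseteq S$ satisfy (W). Indeed, choose witnesses pointwise, depending only on the parameters of $x$. Their table is an element of $\prod_i\mathfrak A_i$. By density it equals $b(0)$, at all large levels, for some base variable $b$.

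## 3. Stretching the base

Call a generic extension $U\supseteq V[D_{\kappa^{++}}]$ of $V$ *suitable* if it satisfies GCH and has the same cofinalities and $\kappa$-sequences of ordinals as $V$.

**Theorem 3.1.** Let $U$ be suitable and $\delta\in S$. There is a $\kappa^{++}$-closed $R\in U$ such that every $R$-extension $U[H]$ contains a suitable $U'\supseteq U$ and a sequence $\langle w_\alpha:\alpha<\delta\rangle$ of base terms with these properties:

(i) The $w_\alpha$ have parameters $<\delta$ and take values in $\Lambda_i$.

(ii) For each $\beta$, $w_\alpha<w_\beta$ uniformly for $\alpha<\beta$.

(iii) The set of $(\varphi,\tau)$ such that $\varphi(\tau(\langle w_\alpha\rangle))$ holds a.e. belongs to $U'$.

The sequence of terms itself need not belong to $U'$.

### The induction

The forcing $R$ is a full-support product of $\nu$-closed posets $R_\nu\in U$, for $\nu\in S\cap\delta$. Along with the factors we define, for $\chi\le\nu\le\delta$ in $S$:

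- sets $I_\nu\subseteq\nu$;
- commuting substitutions $\pi_{\chi\nu}$, which send variables in $I_\nu$ to terms over $I_\chi$ with parameters $<\nu$.

Terms over $I_\nu$ get their values through $\pi_{\kappa^{++}\nu}$. Let $D_\nu$ be their diagram, and put $U_\nu=U[\langle D_\chi:\chi\le\nu\rangle]$. Let $\mathbb B_\nu$ be the complete subalgebra of the completion of $R_{<\nu}$ generated by the name for this sequence.

Call $\chi\in S$ *ordinary* if it is the successor of a regular cardinal. Put
$$u^*(\nu)=\sup\{u(\chi)+1:\chi\in S\cap\nu\}.$$
A term is *$\nu$-thin over $K$* if, once $i$, $u$ and the values of the variables in $K$ are fixed, it takes at most $\sigma_i(u^*(\nu))$ values as the other variables vary.

Thinness persists when $\nu$ or $K$ increases. It also composes: if $\tau$ is $\nu$-thin over $K$ and $\pi(v)$ is $\nu$-thin over $K'$ for all $v\in K$, then $\pi(\tau)$ is $\nu$-thin over $K'$. This is because $\sigma_i(\xi)^{\varepsilon_i}=\sigma_i(\xi)$.

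We maintain four hypotheses.

1. The construction from stage $\chi$ to stage $\nu$ is computed, by a fixed recursion, from $\langle D_{\chi'}:\chi'\le\chi\rangle$ and $H{\restriction}[\chi,\nu)$. In particular, $U_\nu\subseteq U_\chi[H{\restriction}[\chi,\nu)]$.
2. $|R_{<\nu}|\le\nu$, and $\mathbb B_\nu$ is $\nu$-c.c. if $\nu$ is ordinary.
3. The recursion gives each parameter-free term $\tau$ over $I_\chi$ parameter-free *lifts* $\tau^\nu$ over $I_\nu$. They satisfy $\tau^\chi=\tau$, $\pi_{\chi'\nu}(\tau^\nu)=\tau^{\chi'}$ and $(\tau^{\chi'})^\nu=\tau^\nu$ for $\chi\le\chi'\le\nu$.
4. If $\chi\le\nu$ is ordinary and $X\subseteq I_\nu$ is bounded in $\nu$, then all terms in $\pi_{\chi\nu}[X]$ are $\nu$-thin over a single bounded $K\subseteq I_\chi$.

These are trivial at $\nu=\kappa^{++}$. All choices below use fixed well-orderings in $U$ of terms and names. We first draw two consequences of the hypotheses.

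**Lemma 3.2.** $U_\nu$ is suitable.

*Proof.* By (1), (2) and Easton's lemma, for ordinary $\chi\le\nu$ every ${<}\chi$-sequence of ordinals in $U_\nu$ lies in $U_\chi$. In particular, there are no new $\kappa^+$-sequences over $U$.

Regular cardinals above $\nu$ are preserved by the size of $R_{<\nu}$. Suppose a regular $\eta\in[\kappa^{++},\nu]$ acquires cofinality $\zeta<\eta$. A witness then lies in $U_\chi$, where $\chi=\max(\zeta^+,\kappa^{++})\le\eta$. This contradicts the $\chi$-c.c.

GCH at cardinals $\ge\nu$ follows from the size of $R_{<\nu}$. For regular $\zeta\in(\kappa,\nu)$, all subsets of $\zeta$ lie in $U_{\zeta^+}$. That model is a $\zeta^+$-c.c. extension of density $\le\zeta^+$, so it satisfies $2^\zeta=\zeta^+$. For singular $\zeta\in(\kappa,\nu)$ we have $2^\zeta=\zeta^{\operatorname{cf}\zeta}$. The relevant sequences lie in a single $U_\chi$ with $\chi<\zeta$, where there are $\zeta^+$ of them. ∎

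**Lemma 3.3.** (W) and (C) hold in $U_\nu$. Moreover, (C) holds with $\sigma_i(\kappa_{i-1})$ in place of $\theta$ and with a parameter-free cover.

*Proof.* For (W), take a base term as witness and replace its variables by their lifts.

A family in $U_\nu$ of fewer than $\nu$ terms uses a bounded set of variables. By (4), the corresponding base terms are $\nu$-thin over a bounded set $K$. Take a base variable $b$ above $K$, and let $B=b[\sigma_i(0)]$. Let $Y$ be the union of all sets of size $\le\theta$ of the form
$$\{f(z,z'):z'\in\mathfrak A_i\},$$
where $z\in B$ and $f$ is a $\Sigma_1$ function of the kind allowed in terms. Then $|Y|\le\theta$, and a single formula defines $Y$ from $b$, $\theta$ and constant terms. By (W) for base terms, some $y$ with no parameter other than $\nu$ enumerates $Y$ in length $\theta$ a.e.

Consider a filtration of the family. For large $i$, the tuple $z$ of variables from $K$ that it uses belongs to $B$, by (Q2) and closure. On $E_\nu$ we have $u^*(\nu)\le u(\nu)$. So thinness puts all its values in $Y$. The lift of $y$ is the required cover.

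For the last assertion use $u^*(\nu)\le\kappa_{i-1}$ instead. ∎

### From $\nu$ to $\nu^+$

Form $Q_\nu$ in $U_\nu$, and let $R_\nu$ be its term forcing over $\mathbb B_\nu$. Using nice names, $|R_\nu|\le\nu^+$. The filter $H(\nu)$ yields a $Q_\nu$-generic over $U_\nu$. Its union is $\pi_{\nu\nu^+}$, with domain $I_{\nu^+}$.

Hypothesis (1) is clear. Hypothesis (2) follows from Lemma 2.3, since $\mathbb B_\nu$ has density $\le\nu$.

By density, every parameter-free term over $I_\nu$ is identically $\pi_{\nu\nu^+}(v)(0)$ for some variable $v$. Lift it to $v(0)$, for the least such $v$. This gives (3).

For (4), choose $p$ in the generic filter with a point above $X$. Let $K$ be the bounded set of variables used by $p$. For $\alpha\in X$, either $\alpha\in\operatorname{dom}p$, or the insertion rule puts its value identically in some $p(\beta)[\theta']$. Since $\theta'=\sigma_i(u(\nu)+1)$, all these values are $\nu^+$-thin over $K$. Compose with (4) at $\nu$.

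### The stage $\nu=\mu^+$, for $\mu$ singular

Fix in $U$ an increasing sequence $\langle\chi_\xi:\xi<\operatorname{cf}\mu\rangle$ of ordinary cardinals, cofinal in $\mu$, with $\chi_0>\operatorname{cf}\mu$. In $U_{\chi_0}$, enumerate as $\langle t_\alpha:\alpha<\nu\rangle$ all $\operatorname{cf}\mu$-sequences of terms with variables and parameters below $\mu$.

Put $\alpha\in I_\nu$ if $t_\alpha$ is *eventually coherent*. This means that from some $\xi(\alpha)$ on, $t_\alpha(\xi)$ is a term over $I_{\chi_\xi}$, and
$$\pi_{\chi_\xi\chi_\zeta}(t_\alpha(\zeta))=t_\alpha(\xi)\qquad(\xi(\alpha)\le\xi\le\zeta).$$
Define $\pi_{\chi\nu}(\alpha)=\pi_{\chi\chi_\xi}(t_\alpha(\xi))$ for any large $\xi$.

These definitions use only the enumeration and an arbitrary tail of the construction. Also, $D_\nu$ is computed from $D_\chi$ and $\pi_{\chi\nu}$, for any $\chi<\mu$ in $S$. This proves (1). Hypothesis (2) follows from $\mu^\mu=\nu$.

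For (3), a tail of $\langle\tau^{\chi_\xi}\rangle_\xi$ is computed from a single term in $U_{\chi_0}[H{\restriction}[\chi_0,\mu)]$. By Easton's lemma it lies in $U_{\chi_0}$. Let $\tau^\nu$ be the least variable $\alpha$ such that $t_\alpha$ eventually agrees with it.

For (4), by composition we may assume $\chi_0\le\chi<\mu$. Suppose $X\subseteq\beta<\nu$. In $U$ write $\beta$ as an increasing union of sets $Z_\xi$ with $|Z_\xi|<\chi_\xi$. Put
$$X_\xi=\{\alpha\in X\cap Z_\xi:\xi(\alpha)\le\xi\}.$$
The terms $t_\alpha(\xi)$, for $\alpha\in X_\xi$, use a bounded subset of $\chi_\xi$. Indeed, the enumeration lies in $U_{\chi_0}$, where $\chi_\xi$ is regular.

So, for $\chi_\xi\ge\chi$, hypothesis (4) at $\chi_\xi$ makes $\pi_{\chi\nu}[X_\xi]$ $\nu$-thin over a bounded $K_\xi\subseteq I_\chi$. Choose these sets in $U_\chi[H{\restriction}[\chi,\mu)]$. There $\chi>\operatorname{cf}\mu$ is regular, so their union is bounded. This completes the induction.

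### Proof of Theorem 3.1

Let $U'=U_\delta$. In $U'$ define parameter-free terms $\bar w_\beta$ over $I_\delta$ recursively. Take a cover $y$ of $\langle\bar w_\alpha:\alpha<\beta\rangle$ from the last assertion of Lemma 3.3, and put
$$\bar w_\beta=\sup\{y(\xi)+1:\xi<\sigma_i(\kappa_{i-1}),\ y(\xi)\in\Lambda_i\}.$$
This is below the regular cardinal $\Lambda_i$. The terms $w_\beta=\pi_{\kappa^{++}\delta}(\bar w_\beta)$ satisfy (i)–(iii). ∎

## 4. A coherent system of ultrafilters

Starting from $V[D_{\kappa^{++}}]$, apply Theorem 3.1 successively to $\delta_0,\dots,\delta_{m-1}$. Take each filter generic over $g$ and all the preceding filters. We obtain a final suitable model, henceforth called $U$, and terms $\langle w^k_\alpha:\alpha<\delta_k\rangle$ for $k<m$.

Everything lies in an extension $V[g][H]$ by $Q_{\kappa^+}*\dot R$. Here $\dot R$ is forced to be $\kappa^+$-closed, because all models involved have the same $\kappa$-sequences of ordinals.

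For $k>0$, identify the parameter set $S\cap\delta_k$ with $\delta_{k-1}$ in increasing order. Values produced at one level of a block will serve as the setting for the next level.

A *block filtration* is a sequence $\langle d_n\rangle$ with $|d_n|\le\varepsilon(n)$. Given a block filtration $d=d^k$ of $\delta_k$, choose block filtrations $d^l$ of $\delta_l$, for $l<k$. Require that $d_n^{l-1}$ contain all parameters used at level $mn+l$ by the $w^l_\alpha$ with $\alpha\in d^l_n$. Let $q\in Q_{\kappa^+}$ contain the variables of all these terms.

For $i=mn+l$, form the table
$$z_i=\big\langle (w^l_\alpha)_i(q,u):\alpha\in d_n^l,\ u:d_n^{l-1}\to\kappa_{i-1}\big\rangle,$$
omitting $u$ when $l=0$. The table has fewer than $\kappa_i$ entries. So $W_i(z_i)$ concentrates on pairs $(\rho_l,x_l)$, where $x_l$ is a table of the same shape with entries below $\kappa_i$. From such pairs compute
$$h_0=x_0,\qquad h_l(\alpha)=x_l(\alpha,h_{l-1}).$$
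Let $\mathcal U^k_n(q,d)$ be the image of the product ultrafilter $W_{mn}(z_{mn})\times\dots\times W_{mn+k}(z_{mn+k})$ under the map to $(\rho_0,\dots,\rho_k,h_k)$.

Restriction of tables commutes with the $j_i$. Hence these ultrafilters do not depend on the auxiliary $d^l$, and they commute with restriction of $d$. They are $\kappa_{mn}$-complete.

Put $K_i(u)=W_i(\langle(w^k_\alpha)_i(q,u):\alpha\in d_n\rangle)$ for $i$ in block $n$. Then $\mathcal U_n^0(q,d)=K_{mn}$, and for $k>0$,
$$X\in\mathcal U^k_n(q,d)\iff \big\{(\vec\rho,h):\{(\rho,h'):(\vec\rho,\rho,h')\in X\}\in K_{mn+k}(h)\big\}\in\mathcal U_n^{k-1}(q,d^{k-1}).\tag{$*$}$$

For $q\in g$, the sequence $\langle\mathcal U_n^k(q,d)\rangle_n$ is independent of $q$ modulo finite changes. Denote its class by $\mathcal U^k[d]$.

**Lemma 4.1.**

(a) If $\beta\in d_n$ for all large $n$, then for all large $n$, $\mathcal U^k_n[d]$ concentrates on those $h$ with $h(\alpha)<h(\beta)$ for all $\alpha\in d_n\cap\beta$.

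(b) The map $d\mapsto\mathcal U^k[d]$ belongs to $U$.

*Proof.* We use induction on $k$. For $k=0$ there are no parameters, and both claims follow directly from Theorem 3.1.

Let $k>0$. Consider a statement about terms with parameters $<\delta_k$ that holds a.e., as witnessed by a finite $e\subseteq S$. Enlarge $d^{k-1}$ to contain these parameters, the set $e\cap\delta_k$, and $\min S$. By (a) for $k-1$, for large $n$ almost every $h$, extended by zeros, lies in $E_\chi$ for all $\chi\in e\cap\delta_k$.

The remaining $E_\chi$ can be satisfied by assigning large values to those finitely many $\chi$, since $\varepsilon(n)<\kappa_{mn+k-1}$. This does not affect the terms. Thus, for large $n$, the statement holds at level $mn+k$ for $\mathcal U_n^{k-1}$-almost every $h$.

Applying this observation to Theorem 3.1(ii) and using $(*)$ gives (a).

For (b), note that $K$ is a term without variables, because its tables lie in $H(\kappa_i^{++})$. By Theorem 3.1(iii), in $U$ we can choose a term $K'$ without variables, with parameters $<\delta_k$, such that $K'=K$ a.e. Compute $(*)$ with $K'$ and any block filtration containing its parameters. By induction this can be done in $U$, modulo finite changes. Enlarging the filtration does not change the resulting class. By the observation, that class is $\mathcal U^k[d]$. ∎

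From now on $k=m-1$, and we omit the superscript.

## 5. The Prikry forcing

A *point for $d_n$* consists of inaccessibles $\rho_i\in(\kappa_{i-1},\kappa_i)$, for $i$ in block $n$, and a function $h:d_n\to\varepsilon(n+1)$. Put
$$C_i(\rho)=\operatorname{Col}(\kappa_{i-1}^+,{<}\rho)\times\operatorname{Col}(\rho^{+\gamma_i+1},{<}\kappa_i).$$

Define $P$ in $U$. A condition has a length $\ell<\omega$ and the following data:

- for $i<m\ell$, an inaccessible $\rho_i\in(\kappa_{i-1},\kappa_i)$ and $c_i\in C_i(\rho_i)$;
- for $i\ge m\ell$, a function $F_i$ with $F_i(\rho)\in C_i(\rho)$ for every inaccessible $\rho\in(\kappa_{i-1},\kappa_i)$;
- an increasing block filtration $\langle d_n:n\ge\ell\rangle$ of $\lambda$;
- for $n\ge\ell$, a nonempty set $A_n$ of points for $d_n$, with $A_n\in\mathcal U_n[d]$ for all large $n$;
- for every $n$, a partial function $f_n$ from $\bigcup_k d_k$ to $\kappa$, whose domain is disjoint from $d_n$ if $n\ge\ell$.

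A stronger condition, marked by primes, has $\ell'\ge\ell$. It keeps the $\rho_i$, strengthens the $c_i$, and extends the $f_n$. In addition:

- For $\ell\le n<\ell'$, we have $d_n\subseteq\operatorname{dom}f_n'$. The new $\rho_i'$ of block $n$, together with $f_n'{\restriction}d_n$, form a point of $A_n$. Also $c_i'\le F_i(\rho_i')$.
- For $n\ge\ell'$, we have $d_n'\supseteq d_n$, and points of $A_n'$ restrict to points of $A_n$. Also $F_i'\le F_i$ pointwise.

**Lemma 5.1.** In $U$, $P$ is $\kappa^{++}$-c.c. and adds $\lambda$ distinct elements of ${}^\omega\kappa$.

*Proof.* Among $\kappa^{++}$ conditions, GCH gives two with the same $\ell,\rho_i,c_i,F_i$ whose remaining data are isomorphic by a bijection fixing the intersection of their supports $\bigcup_n d_n$.

Take the unions of their $f_n$ and of their $d_n$. As the new $A_n$, take all points whose restrictions lie in both old sets. This set is nonempty, since a point can be joined with its isomorphic copy. For large $n$ it has measure one, by coherence. We have found a common extension.

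Any new $\alpha<\lambda$ can be added to all the $d_n$, pulling back the $A_n$. So the generic functions $f_n$ are total. By Lemma 4.1(a) and density, $\alpha<\beta$ implies $f_n(\alpha)<f_n(\beta)$ for all large $n$. ∎

Let $G$ be $P$-generic over $V[g][H]$. **Our final model is $U[G]$.** To control $\kappa^+$ and the bounded subsets of $\kappa$, we study the larger extension by $Q_{\kappa^+}*\dot R*\dot P$.

### Capturing dense sets

Call $t=(q,\dot r,p)$, with $p\in V$, *exact* if:

- $(q,\dot r)$ decides the auxiliary filtrations and terms used to define $\mathcal U[d]$;
- the variables of these terms lie in $\operatorname{dom}q$;
- $A_n\in\mathcal U_n(q,d)$ for every $n\ge\ell$.

An exact $t'\le t$ is a *tidy* extension if $q'\le_{m\ell'}q$. Exact conditions are dense, and tidy extensions are dense below each exact condition. To see this, decide the $\kappa$ many data involved and then lengthen the Prikry condition past the finitely many exceptional blocks.

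A tidy extension is *direct* if it has the same length and the same $c_i$.

A *node* $s$ of length $n\ge\ell$ chooses points from $A_\ell,\dots,A_{n-1}$. It also chooses, for every $i<mn$, a collapse condition below $c_i$ or $F_i(\rho_i)$, as appropriate. There are at most $\varepsilon(n)$ nodes of length $n$. Write $t^\frown s$ for the corresponding extension.

**Lemma 5.2.** Let $t$ be exact, and let $\mathcal D_\xi$, for $\xi<\gamma\le\varepsilon(\ell)$, be dense open sets. There is a direct extension $t^*$ of $t$ with the following property. If $t'\in\mathcal D_\xi$ is a tidy extension of $t^*$, and $s$ is the node of $t^*$ that it determines, then $t^{*\frown}s\in\mathcal D_\xi$.

*Proof.* Build a decreasing sequence of direct extensions in rounds $n\ge\ell$. From round $n$ on, the $d_k,A_k,F_i$ in blocks below $n$ stay fixed.

In round $n$, go through the at most $\varepsilon(n)$ pairs $(\xi,s)$ with $s$ of length $n$. Let $t$ be the current condition. If $t^\frown s$ has a direct extension $t'\in\mathcal D_\xi$, update $t$ as follows.

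- Adopt $\dot r'$, and the $d_k',A_k',F_i'$ in blocks $\ge n$.
- Adopt every $f_k'$, removing its restriction to $d_k$ when $\ell\le k<n$.
- Adopt $q'$ at levels $\ge mn$. Below these levels, keep the old values and give new variables the value $\emptyset$.

The result is a direct extension of $t$, and its extension by $s$ is equivalent to $t'$.

At limits and at the end, take unions of the $d_k$, $f_k$ and $F_i(\rho)$, and intersect the pullbacks of the $A_k$. In block $k$, the data $d_k,A_k,F_i$ change at most $\varepsilon(k)$ times. So the size bounds, the completeness of the ultrafilters and the closure of the collapses suffice. Lemma 2.2 bounds the $q$'s, and $\kappa^+$-closure bounds the $\dot r$'s. The bound is exact, since its ultrafilters project to all the earlier ones.

Finally, a condition $t'$ as in the statement was an available witness when $(\xi,s)$ was considered. ∎

### Homogeneity

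**Lemma 5.3.** Consider ultrafilters $W_i(z_i)$ and functions $F_i$, for $i$ in a finite interval. Let $\Gamma$ be a set of sequences $\langle(\rho_i,x_i,c_i)\rangle_i$ that is closed under strengthening the $c_i$. There are $B_i\in W_i(z_i)$ and $F_i'\le F_i$ such that either all or none of the sequences with $(\rho_i,x_i)\in B_i$ and $c_i\le F_i'(\rho_i)$ belong to $\Gamma$.

*Proof.* Let $i$ be the last level, and write $F_i=(F^-,F^+)$. Fix a sequence $s$ on the earlier levels.

For each $\rho$ there are at most $\rho^{+\gamma_i}$ pairs $(x,c^-)$. Using the closure of the upper collapse, strengthen $F^+(\rho)$ so that for each such pair the following holds: if some $c^+\le F^+(\rho)$ puts $s^\frown(\rho,x,(c^-,c^+))$ in $\Gamma$, then $F^+(\rho)$ itself does.

Now ask whether, for almost all $(\rho,x)$, some $c^-\le F^-(\rho)$ works with $F^+(\rho)$. If not, shrink to the set where none works. If so, choose one for each $(\rho,x)$. It lies in $V_\rho$, so the choice represents an element of $V_{\kappa_i}$ and is constant on a set of measure one. Shrink to that set, and use the constant as $F^-(\rho)$ for the $\rho$ occurring there.

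Either all or none of the permitted continuations of $s$ now lie in $\Gamma$. There are at most $\kappa_{i-1}$ sequences $s$, and $C_i(\rho)$ is $\kappa_{i-1}^+$-closed. So we can treat every $s$ in turn. The set of $s$ with the positive outcome is closed under strengthening. Apply induction to it. ∎

**Lemma 5.4.** In $V[g][H][G]$, the cardinal $\kappa^+$ is preserved. Every bounded subset of $\kappa$ lies in the extension of $V$ by finitely many of the generic collapses.

*Proof.* Let $\gamma<\kappa$, and start with an exact condition such that $\gamma\le\varepsilon(\ell)$.

Given a name for a function $\gamma\to\kappa^+$, apply Lemma 5.2 to the sets deciding its values. Below $t^*$, every possible value is decided by some $t^{*\frown}s$. There are only $\kappa$ nodes, so the function is bounded. As $\kappa$ is singular, $\kappa^+$ remains regular.

Given a name $\dot X$ for a subset of $\gamma$, apply Lemma 5.2 to the sets deciding "$\xi\in\dot X$". The ultrafilters of $t^*$ are images of products of ultrafilters $W_i(z_i)$.

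Fix $\xi$, a truth value, a length $n$, and a strengthening $\vec c$ of the collapses below $m\ell$. Let $\Gamma$ consist of the sequences on levels $[m\ell,mn)$ that, together with $\vec c$, yield a node $s$ such that $t^{*\frown}s$ forces this truth value. Apply Lemma 5.3.

There are at most $\varepsilon(\ell)$ such tasks, so we can perform them all successively. Intersect each $A_n$ with the image of the product of the resulting $B_i$, and use the resulting $F_i$. Call this condition $t^{**}$.

Suppose a tidy extension of $t^{**}$, of length $n$ and with lower collapses $\vec c$, decides "$\xi\in\dot X$". By Lemma 5.2 its node already decides the statement. By homogeneity, all nodes of $t^{**}$ of length $n$ with lower collapses $\vec c$ decide it the same way. These nodes are predense below $t^{**}$ strengthened by $\vec c$, so that condition decides it too.

Hence, below $t^{**}$, the set $X$ is computed over $V$ from the generic filter on $\prod_{i<m\ell}C_i(\rho_i)$. ∎

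### Proof of the Theorem

The model $U[G]$ is a generic extension of $V$ containing all the generic collapses. By Lemma 5.4, its bounded subsets of $\kappa$ are exactly those added by their finite products. So GCH holds below $\kappa$. The uncountable cardinals below $\kappa$ are:

- $\omega_1$;
- the $V$-cardinals in $[\rho_i,\rho_i^{+\gamma_i+1}]$, for $i<\omega$;
- $\kappa_i$ and $\kappa_i^+$, for $i<\omega$.

In particular, $\kappa$ remains a cardinal and $\rho_0=\aleph_2$.

The infinite cardinals below $\rho_{i+1}$ have order type at least $\kappa_{i-1}$ and less than $\rho_i$. The upper bound shows that $[\rho_i,\rho_{i+1})$ contains no fixed point. The lower bound shows that $\aleph_\kappa=\kappa$. Thus $\kappa$ is the first fixed point.

The cardinal $\kappa^+$ is preserved by Lemma 5.4. Larger cardinals are preserved because $U$ is suitable and $P$ is $\kappa^{++}$-c.c. in $U$. Finally, $2^\kappa\ge\lambda$ by Lemma 5.1. ∎

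## 6. What is not proved

Each passage from $\delta_k$ to $\delta_{k+1}$ uses one more level in every block. This is the source of the bound $\kappa^\sharp$.

To go further, one would like block $n$ to read its settings from block $n-1$, as the levels do in [4]. However, Lemma 5.2 needs sets $d_n$ of size $\varepsilon(n)$. That is the last critical point of block $n-1$, and the ultrafilters of that block do not control sets so large. I have not proved an analogue of Lemma 4.1 in that situation. For $\lambda\ge\kappa^\sharp$, the reference remains [4].
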